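\documentclass[preprint,showkeys,nofootinbib,aps]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Lag}{\mathscr{L}}
\newcommand{\bk}{\bm{k}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sU}{\mathsf{U}}

\begin{document}

\title{\Large Gauge invariance of the massive Carroll-Field-Jackiw model
without a Stueckelberg field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
In this paper we carry the Gauge Unfixing (GU) formalism from phase space to
configuration space and apply it to the massive Carroll-Field-Jackiw model.
The gauge invariant Lagrangians previously found for this model by the GU
method contain at least five fields. We obtain, in closed form and for every
background vector, a local gauge invariant Lagrangian for one vector field and
nothing else. It has higher derivatives but no additional modes: an invertible
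local change of variables relates it to the original model, up to auxiliary
fields. The brackets of its gauge invariant variables are the Dirac brackets,
and gauge fixing leaves a local Lagrangian with only three fields. We then prove
that four is the least number of fields in any local gauge theory dual to the
model. If the field equations must be of second order in time, the least number
is five.
\end{abstract}

\keywords{gauge unfixing formalism, Carroll-Field-Jackiw model, Proca model,
auxiliary fields}

\maketitle

\section{Introduction}

The Carroll-Field-Jackiw (CFJ) model \cite{cfj} adds to Maxwell's Lagrangian a
Chern-Simons term built with a constant vector $V_\mu$. This term violates
Lorentz invariance and preserves gauge invariance. A Proca mass removes the gauge
invariance too, and makes the two constraints second class. A gauge symmetry can
then be recovered in a larger phase space, by the Batalin-Fradkin-Tyutin method
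\cite{bft}, or in the same phase space, by the Gauge Unfixing (GU) formalism
\cite{mr}. Vytheeswaran \cite{vyt} applied the GU formalism to the Proca theory.
Alves, Costa, Abreu, Ananias Neto and Mendes \cite{alves} applied its improved
version \cite{jan} to the massive CFJ model. They found two gauge invariant
models, and checked that the Poisson brackets of the invariant variables are the
original Dirac brackets.

Although the phase space is not enlarged, both Lagrangians of Ref.~\cite{alves}
have more fields than the original one. The first retains the momenta $\pi_k$.
The second is the five-field Stueckelberg Lagrangian \cite{ruegg}, with $\pi_0$
promoted to a scalar field. The formulation with an antisymmetric tensor
\cite{vyt,bf} has ten fields. In $2+1$ dimensions, the self-dual model has a local
gauge invariant dual with no extra field \cite{dj}. In $3+1$ dimensions, the
constructions known to us that use only a vector field give up either equivalence
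or locality. The Noether embedding \cite{bazeia} is local, but it adds a massless
ghost to theories of the Proca type \cite{ghost}. Eliminating the Stueckelberg
scalar gives a nonlocal mass term, and the photon mass of very special relativity
\cite{vsr} is also nonlocal. Closest in spirit to the present work, Sharapov and
Shcherbatov \cite{ss} used the Quillen-Suslin theorem to dispense with auxiliary
fields in relativistic wave equations, at the cost of manifest Lorentz invariance.
Their systems have as many equations as unknowns, but are not required to follow
from an action.

Our purpose is to show that the massive CFJ model has an exactly equivalent local
gauge formulation with four fields, and that this number cannot be lowered. The
number of fields minus the number of gauge parameters, which is four in the
original and Stueckelberg Lagrangians, drops to three, the number of physical
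polarizations. To our knowledge this is new even for $V_\mu=0$.

The paper is arranged as follows. Section II gives the canonical structure of the
model. Section III develops the GU formalism in configuration space, with the
Proca theory as an example. Section IV constructs the four-field gauge theory
(Theorem~\ref{thm:main}), its brackets and its interactions. Section V proves the
lower bounds (Theorem~\ref{thm:min}). Section VI contains the conclusions.

\section{The massive CFJ model and its canonical structure}

We use the metric $g_{\mu\nu}={\rm diag}(+---)$ and $\varepsilon_{0123}=1$. The sign
$\simeq$ means equality up to a total derivative. The model is
\begin{equation}
\label{L0}
\Lag_0=-\frac14F_{\mu\nu}F^{\mu\nu}
-\frac14\varepsilon_{\beta\alpha\rho\varphi}V^\beta A^\alpha F^{\rho\varphi}
+\frac{m^2}{2}A_\mu A^\mu ,
\end{equation}
where $m>0$ and $V_\mu$ is any real constant vector. With the operators
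\begin{equation}
\label{QCW}
Q=\Box+m^2,\qquad
C_{\mu\nu}=\varepsilon_{\mu\nu\beta\rho}V^\beta\partial^\rho,\qquad
W_{\mu\nu}=Q\,g_{\mu\nu}+C_{\mu\nu},
\end{equation}
it becomes
\begin{equation}
\label{LW}
\Lag_0\simeq\frac12A\cdot WA+\frac12(\partial\cdot A)^2 .
\end{equation}
The operator $C$ is self-adjoint and satisfies
\begin{equation}
\label{Cprop}
C_{\mu\nu}=-C_{\nu\mu},\qquad C_{\mu\nu}\partial^\nu=0 .
\end{equation}
Using Eq.~(\ref{Cprop}), the kinetic operator and its inverse are
\begin{equation}
\label{K0}
(K_0)_{\mu\nu}=W_{\mu\nu}-\partial_\mu\partial_\nu,\qquad
(K_0^{-1})_{\mu\nu}=(W^{-1})_{\mu\nu}+\frac{\partial_\mu\partial_\nu}{m^2Q}.
\end{equation}
The divergence of $K_0A$ is $m^2\partial\cdot A$, so the field equations amount to
\begin{equation}
\label{eom0}
WA=0,\qquad \partial\cdot A=0 .
\end{equation}

In terms of $\bm E=-\dot{\bm A}-\nabla A_0$ and $\bm B=\nabla\times\bm A$ we have
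\begin{equation}
\Lag_0\simeq\frac12(\bm E^2-\bm B^2)+\frac{m^2}{2}(A_0^2-\bm A^2)
+\frac{V_0}{2}\bm A\cdot\bm B-A_0\bm V\cdot\bm B
-\frac12\dot{\bm A}\cdot(\bm V\times\bm A).
\end{equation}
The momentum conjugate to $\bm A$ is $\bm\pi=-\bm E-\frac12\bm V\times\bm A$. The
second-class constraints \cite{alves} are $\pi_0\approx0$ and
$m^2A_0-\nabla\cdot\bm\pi-\frac12\bm V\cdot\bm B\approx0$. Regard $\bm\pi$ as an
independent field and put $\bm e=-\bm\pi-\frac12\bm V\times\bm A$. Completing
squares gives
\begin{equation}
\label{first}
\Lag_0-\frac12(\bm e-\bm E)^2\simeq\bm\pi\cdot\dot{\bm A}-\mathscr H
+\frac{m^2}{2}\Big(A_0+\frac{\nabla\cdot\bm e-\bm V\cdot\bm B}{m^2}\Big)^2,
\end{equation}
where
\begin{equation}
\label{H}
2\mathscr H=\bm e^2+\bm B^2+m^2\bm A^2-V_0\,\bm A\cdot\bm B
+\frac{1}{m^2}(\nabla\cdot\bm e-\bm V\cdot\bm B)^2 .
\end{equation}
Up to auxiliary fields the model is therefore
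$\Lag_H=\bm\pi\cdot\dot{\bm A}-\mathscr H$. The canonical brackets of $\Lag_H$ are
the Dirac brackets of $\Lag_0$.

\section{The GU formalism in configuration space}

In the improved GU formalism \cite{jan}, one constraint generates the gauge
transformations, and each variable is made invariant by adding terms proportional
to the other constraint. We will use the same prescription for fields in
spacetime. The constraint will be produced by turning an auxiliary field into a
Lagrange multiplier.

An operator is called \emph{local} if it is a polynomial in $\partial_\mu$ with
constant coefficients. A bar denotes the replacement $\partial\to-\partial$.
Consider real fields $\Phi$, with a constant nondegenerate scalar product denoted
by a dot, and a Lagrangian
\begin{equation}
\label{gen}
\Lag(\Phi)=\frac12\Phi\cdot W\Phi+\frac12(\bar X\cdot\Phi)^2 .
\end{equation}
For the moment $W$ is any self-adjoint matrix of real local operators, and $X$ is
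any column of them. Suppose that there are real local columns $u$ and $D$ such that
\begin{align}
\label{c1}
&\bar u\cdot Wu+\bar X\cdot u+\bar u\cdot X=1,\\
\label{c2}
&\bar S\cdot D=1,\qquad\text{where}\quad S\equiv X+Wu .
\end{align}

We add an auxiliary scalar $\phi$ with Lagrangian $-\frac12\phi^2$ and write
$\phi=\sigma-\bar X\cdot\Phi$. Then
\begin{equation}
\Lag-\frac12\phi^2=\frac12\Phi\cdot W\Phi+\sigma\,\bar X\cdot\Phi-\frac12\sigma^2 .
\end{equation}
Next we shift $\Phi=\chi+u\sigma$. The terms quadratic in $\sigma$ cancel by
Eq.~(\ref{c1}), and
\begin{equation}
\label{mult}
\Lag-\frac12\phi^2\simeq\frac12\chi\cdot W\chi+\sigma\,T(\chi),\qquad
T(\chi)\equiv\bar S\cdot\chi .
\end{equation}
Thus $\sigma$ has become the multiplier of the constraint $T$.

Let $a$ be a field with as many components as $\Phi$, transforming as
$\delta a=D\lambda$ with $\lambda(x)$ arbitrary. By Eq.~(\ref{c2}) we have
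$\delta T(a)=\lambda$. Hence the variable
\begin{equation}
\label{atilde}
\tilde a=a-D\,T(a)
\end{equation}
obeys $\delta\tilde a=0$ and $T(\tilde a)=0$ identically. Substituting
$\chi=\tilde a+D\alpha$ into Eq.~(\ref{mult}), so that $T(\chi)=\alpha$, we find
\begin{equation}
\label{master}
\Lag(\Phi)-\frac12\phi^2\simeq\frac12\tilde a\cdot W\tilde a+\alpha\beta,\qquad
\beta\equiv\sigma+\bar D\cdot W\Big(\tilde a+\frac12D\alpha\Big).
\end{equation}

These steps define a map $(a,\alpha,\beta)\mapsto(\Phi,\phi,\theta)$, given by
\begin{equation}
\label{fwd}
\begin{gathered}
\sigma=\beta-\bar D\cdot W\big(\tilde a+\tfrac12D\alpha\big),\qquad
\Phi=\tilde a+D\alpha+u\sigma,\\
\phi=\sigma-\bar X\cdot\Phi,\qquad\theta=T(a).
\end{gathered}
\end{equation}
The variable $\theta$ is pure gauge and does not occur in Eq.~(\ref{master}). The
inverse map is obtained by evaluating, in this order,
\begin{equation}
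\label{bwd}
\begin{gathered}
\sigma=\phi+\bar X\cdot\Phi,\qquad\chi=\Phi-u\sigma,\qquad\alpha=T(\chi),\\
a=\chi+D(\theta-\alpha),\qquad
\beta=\sigma+\bar D\cdot W\big(\chi-\tfrac12D\alpha\big).
\end{gathered}
\end{equation}
No differential operator is inverted in either direction, and no field equation
is used. We have proved the following statement.

\begin{lemma}
\label{lem}
If Eqs.~(\ref{c1}) and (\ref{c2}) hold, then
$\tilde\Lag=\frac12\tilde a\cdot W\tilde a$ is invariant under $\delta a=D\lambda$.
The change of variables (\ref{fwd}) is local, has a local inverse, and gives
$\tilde\Lag+\alpha\beta\simeq\Lag-\frac12\phi^2$.
\end{lemma}

\noindent{\bf An example: the Proca theory}

For $V_\mu=0$, Eq.~(\ref{LW}) has the form (\ref{gen}) with $W=Q$ and
$X_\mu=\partial_\mu$. We try $u_\mu=b_\mu+c\,\partial_\mu$, with $c$ constant and
$\bar b=b$. The terms in $b\cdot\partial$ cancel, and Eq.~(\ref{c1}) reads
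\begin{equation}
Q\,(b\cdot b-c^2\Box)=1+2c\,\Box .
\end{equation}
The right side must be divisible by $Q$, which fixes $c=1/(2m^2)$. We are left with
\begin{equation}
\label{bb}
b\cdot b=\frac1{m^2}+\frac{\Box}{4m^4}.
\end{equation}
This equation has a polynomial solution because the metric is indefinite. Choose
constant vectors $n$ and $\ell$ with
\begin{equation}
n\cdot n=1,\qquad \ell\cdot\ell=0,\qquad n\cdot\ell=1,
\end{equation}
for instance $n^\mu=(1,0,0,0)$ and $\ell^\mu=(1,0,0,1)$, and define
\begin{equation}
\label{buD}
b_\mu=\frac{n_\mu}{m}+\frac{\ell_\mu\Box}{8m^3},\qquad
u_\mu=b_\mu+\frac{\partial_\mu}{2m^2},\qquad
D_\mu=\frac{\partial_\mu+Qu_\mu}{m^2}.
\end{equation}
Then Eq.~(\ref{bb}) holds, and
\begin{equation}
\label{uu}
\bar u\cdot u=\frac1{m^2},\qquad\partial\cdot(u-\bar u)=\frac{\Box}{m^2}.
\end{equation}
The left side of Eq.~(\ref{c1}) is $(Q-\Box)/m^2=1$. Since $S=m^2D$ in this case,
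Eq.~(\ref{c2}) follows from
\begin{equation}
\label{DD}
m^4\,\bar D\cdot D=-\Box-\frac{Q\Box}{m^2}+\frac{Q^2}{m^2}=-\Box+Q=m^2 .
\end{equation}
So Lemma~\ref{lem} applies to the Proca theory.

\section{Raising a four-field gauge theory in the massive CFJ model}

We now restore $V_\mu$ and keep the operators (\ref{buD}). By Eq.~(\ref{Cprop}),
\begin{equation}
\label{uCu}
\bar u\cdot Cu=b^\mu C_{\mu\nu}b^\nu=0,\qquad CD=\frac{Q}{m^2}\,Cu .
\end{equation}
The CFJ term therefore drops out of Eq.~(\ref{c1}), which remains true. Now
$S=m^2D+Cu$, and Eqs.~(\ref{DD}) and (\ref{uCu}) give
\begin{equation}
\label{SD}
\bar S\cdot D=m^2\bar D\cdot D+\frac{Q}{m^2}\,\bar u\cdot Cu=1,\qquad
WD=\frac{Q}{m^2}\,S .
\end{equation}
Both conditions of Lemma~\ref{lem} hold. The constraint is
$T(a)=-\partial\cdot a+\bar u\cdot Wa$, that is,
\begin{equation}
\label{T}
T=\Big(\frac{n^\mu}{m}+\frac{\ell^\mu\Box}{8m^3}\Big)W_{\mu\nu}a^\nu
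-\frac{\Box+3m^2}{2m^2}\,\partial\cdot a .
\end{equation}

Equation (\ref{SD}) implies $\bar D\cdot Wa=QT/m^2$ and $\bar D\cdot WD=Q/m^2$.
Consequently $\tilde a\cdot W\tilde a\simeq a\cdot Wa-TQT/m^2$. It also implies
$\bar D\cdot W\tilde a=0$, so that Eq.~(\ref{fwd}) gives
\begin{equation}
\label{Amap}
A_\mu=\tilde a_\mu+v_\mu\alpha+u_\mu\beta,\qquad
v_\mu\equiv\frac{2\partial_\mu+Qu_\mu}{2m^2}.
\end{equation}
We have arrived at the main result.

\begin{theorem}
\label{thm:main}
For every $m>0$ and every constant $V_\mu$, the local Lagrangian
\begin{equation}
\label{Ltilde}
\tilde\Lag=\frac12a_\mu(\Box+m^2)a^\mu
-\frac12\varepsilon_{\beta\alpha\rho\varphi}V^\beta a^\alpha\partial^\rho a^\varphi
-\frac{1}{2m^2}\,T\,(\Box+m^2)\,T ,
\end{equation}
with $T$ given by Eq.~(\ref{T}), is invariant up to a total derivative under
\begin{equation}
\label{gauge}
\delta a_\mu=D_\mu\lambda=\frac{\Box+3m^2}{2m^4}\,\partial_\mu\lambda
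+\Big(n_\mu+\frac{\ell_\mu\Box}{8m^2}\Big)\frac{\Box+m^2}{m^3}\,\lambda .
\end{equation}
It is equivalent off shell to the massive CFJ model: a local change of variables
with a local inverse gives $\tilde\Lag(a)+\alpha\beta\simeq\Lag_0(A)-\frac12\phi^2$.
When the auxiliary fields $\alpha$ and $\beta$ vanish, $A_\mu=\tilde a_\mu$.
\end{theorem}

The proof used only the self-adjointness of $C$ and Eq.~(\ref{Cprop}). The theorem
therefore remains valid if $V^\beta$ is replaced by any even polynomial in
$\partial$. This covers the CPT-odd photon operators of every mass dimension
\cite{km}.

\medskip
\noindent{\bf Field equations and brackets}

The absence of additional modes can also be seen directly. Since
$\bar D\cdot W\tilde a=0$, the variation of $\frac12\tilde a\cdot W\tilde a$ gives
the field equation $W\tilde a=0$. The identity $T(\tilde a)=0$ reads
\begin{equation}
\partial\cdot\tilde a=\bar u\cdot W\tilde a .
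\end{equation}
Thus $\tilde a$ obeys both equations (\ref{eom0}). Conversely, a solution $A$ of
Eq.~(\ref{eom0}) has $T(A)=0$, so $a=A$ solves the new equation. The solutions of
the new theory are exactly
\begin{equation}
a_\mu=A_\mu+D_\mu\lambda ,
\end{equation}
with $A$ a solution of the massive CFJ model and $\lambda$ arbitrary. Although
$\tilde\Lag$ contains ten derivatives, it has no Ostrogradsky mode.

To find the brackets, we add a source term $j\cdot\tilde a$. The field equation
becomes $W\tilde a=-j+S\,(\bar D\cdot j)$. By Eq.~(\ref{SD}), its solution is
$\tilde a=-\tilde Gj$, where
\begin{equation}
\tilde G_{\mu\nu}=(W^{-1})_{\mu\nu}-\frac{m^2D_\mu\bar D_\nu}{Q}.
\end{equation}
Expanding $D_\mu\bar D_\nu$ and comparing with Eq.~(\ref{K0}), we obtain
\begin{equation}
\label{prop}
\tilde G_{\mu\nu}=(K_0^{-1})_{\mu\nu}-\big(v_\mu\bar u_\nu+u_\mu\bar v_\nu\big).
\end{equation}
The vectors $n$ and $\ell$ occur only in a contact term. Both $W$ and $Q$ are wave
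operators plus lower-order terms, so they have retarded and advanced inverses.
The contact term cancels in the difference of the two, which is the Peierls
bracket. This bracket agrees with the canonical one \cite{peierls}. Hence the
brackets of $\tilde a_\mu$ are the Dirac brackets of $A_\mu$, at equal and at
unequal times. For example, if $\tilde{\bm\pi}$ is built from $\tilde a$ as $\bm\pi$
is from $A$, then at equal times
\begin{equation}
\{\tilde a^i(x),\tilde\pi^j(y)\}=\delta^{ij}\delta^3(x-y),\qquad
\{\tilde a^0(x),\tilde a^i(y)\}=-\frac1{m^2}\frac{\partial}{\partial x^i}\delta^3(x-y).
\end{equation}

\medskip
\noindent{\bf A Lagrangian with three fields}

Like the Stueckelberg symmetry, the symmetry (\ref{gauge}) is completely fixed by
a local condition, here $T=0$. By Eq.~(\ref{c2}), the local columns $w$ with
$\bar S\cdot w=0$ form a direct summand of rank three in $\mathbb R[\partial]^4$.
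The Quillen-Suslin theorem \cite{qs} states that a direct summand of a finitely
generated free module over a polynomial ring with coefficients in a field is free.
Let $w^1,w^2,w^3$ be a basis. Together with $D$ it is a basis of
$\mathbb R[\partial]^4$, so $a=w^I\psi_I+D\theta$ is an invertible local change of
variables. It gives
\begin{equation}
\label{three}
\tilde\Lag\simeq\frac12\sum_{I,J=1}^3\psi_I\,(\bar w^I\cdot Ww^J)\,\psi_J .
\end{equation}
The model thus has a local Lagrangian with one field for each polarization. On
shell, $A_\mu=w^I_\mu\psi_I$ is a local function of these fields.

\medskip
\noindent{\bf Interactions}

Since Eq.~(\ref{master}) holds off shell, interactions can be carried along. For a
coupling $j\cdot A$ to a current that does not depend on $A$, such as the Dirac
current, Eq.~(\ref{Amap}) gives
\begin{equation}
\alpha\beta+j\cdot A\simeq j\cdot\tilde a-(\bar u\cdot j)(\bar v\cdot j)
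+(\alpha+\bar u\cdot j)(\beta+\bar v\cdot j).
\end{equation}
The last term only involves the shifted auxiliary fields. The exact gauge invariant
form of $\Lag_0+j\cdot A$ is therefore
$\tilde\Lag+j\cdot\tilde a-(\bar u\cdot j)(\bar v\cdot j)$.

More generally, take several copies of $\Lag_0$ and add to the action a local
polynomial interaction $g\,I[A]$, where $I$ may depend polynomially on $g$. The
non-Abelian massive CFJ model is of this type. We apply Eq.~(\ref{Amap}) to each
copy. The equations of the auxiliary fields become
\begin{equation}
\alpha=-g\,\bar u\cdot\frac{\delta I}{\delta A},\qquad
\beta=-g\,\bar v\cdot\frac{\delta I}{\delta A},
\end{equation}
with the right sides evaluated at $A=\tilde a+v\alpha+u\beta$. At each order in $g$
the right sides involve only lower orders. There is thus a unique formal power
series solution, with coefficients that are local functions of $\tilde a$.
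Substituting it into the action is an elimination of auxiliary fields \cite{hen}.
The result depends only on $\tilde a$, so it has one symmetry (\ref{gauge}) for each
vector field, to all orders in $g$. We make no claim about convergence.

\section{The least number of fields}

We now allow any quadratic Lagrangian $\frac12\Phi^{t}K(\partial)\Phi$ for $N$ real
commuting fields, with $K$ local and self-adjoint. No covariance is assumed. On
plane waves $e^{-i\omega t+i\bk\cdot\bm x}$, $K$ is a matrix of polynomials in
$(\omega,\bk)$ with $K^\dagger=K$. Here $\dagger$ transposes and conjugates the
coefficients. Let $r$ be the rank of $K$ over the rational functions. The gauge
generators are the polynomial columns $\rho$ with $K\rho=0$. There are $N-r$
independent ones, so a gauge theory has $N\geq r+1$.

An \emph{observable} is a polynomial row $J$ that annihilates all gauge generators.
It represents the gauge invariant local field $J\Phi$. It is \emph{trivial} if
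$J=\zeta K$ for a polynomial row $\zeta$. Observables modulo trivial ones form a
module $\mathcal O(K)$ over $\mathbb C[\omega,\bk]$. Every observable is $\xi K$ for
some rational row $\xi$, and the two-point function
\begin{equation}
G(J,J')=\xi K\xi'^\dagger
\end{equation}
does not depend on the choice of $\xi$ and $\xi'$. It equals $JK^{-1}J'^\dagger$ when
$K$ is invertible. For a trivial observable, $G(\zeta K,J')=\zeta J'^\dagger$ is a
polynomial.

We call two theories \emph{dual} if there is a module isomorphism
$\mathcal O(K)\cong\mathcal O(K')$ that preserves $G$ up to polynomials. In words,
they have the same local observables on shell, with the same two-point functions
up to contact terms. An invertible local change of variables produces a dual
theory. So does the addition of auxiliary fields, whose observables are trivial, or
of fields absent from the Lagrangian, which occur in no observable. Hence $\Lag_0$,
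$\Lag_H$, $\tilde\Lag$ and the Stueckelberg Lagrangian $\Lag_0(A+\partial\theta)$ are
all dual.

We need some facts about $\Lag_H$. Its $6\times6$ kinetic matrix is
\begin{equation}
K_H=\omega\Omega-\sH(\bk).
\end{equation}
The constant Hermitian matrix $\Omega$ has three eigenvalues $+1$ and three
eigenvalues $-1$. The matrix $\sH$, of degree two in $\bk$, is that of the form
(\ref{H}). For a plane wave, $\bm B=i\bk\times\bm A$ and
$|\bm A^\dagger\bm B|\leq|\bm B|^2/|\bk|$. For $z=(\bm A,\bm\pi)$ and
$|\bk|>2|V_0|$ it follows that
\begin{equation}
\label{pos}
z^\dagger\sH z\geq|\bm e|^2+\frac12|\bm B|^2+m^2|\bm A|^2
+\frac1{m^2}\,|i\bk\cdot\bm e-\bm V\cdot\bm B|^2 ,
\end{equation}
so $\sH$ is positive definite. Diagonalizing $\sH^{-1/2}\Omega\sH^{-1/2}$, we get
\begin{equation}
\label{poles}
K_H^{-1}=\sum_{j=1}^6\frac{\omega_j\,f_jf_j^\dagger}{\omega-\omega_j},
\end{equation}
with linearly independent columns $f_j$. Three of the $\omega_j$ are positive and
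three are negative.

By duality, each $\omega_j$ is a pole of $K_0^{-1}$, Eq.~(\ref{K0}). The operators
$W$ and $Q$ equal $\bk^2-\omega^2$ plus terms of degree at most one. If
$|\omega|\leq|\bk|/2$ or $|\omega|\geq2|\bk|$, then
$|\bk^2-\omega^2|\geq\frac35(\bk^2+\omega^2)$, so both are invertible for large
$|\bk|$. There is therefore a constant $k_*>2|V_0|$ such that
\begin{equation}
\label{window}
\tfrac12|\bk|<|\omega_j|<2|\bk|\qquad\text{for }|\bk|>k_* .
\end{equation}
In the three cases below, $K$ is dual to the massive CFJ model.

\medskip
\noindent Case (i) (derivatives of any order)

We show that $r\geq3$. Let $\mathcal P=\mathbb C(\bk)[\omega]$ be the ring of
polynomials in $\omega$ with coefficients rational in $\bk$. It is a principal ideal
domain, so the kernel of $K$ is a direct summand of $\mathcal P^N$. We can thus write
\begin{equation}
K=Z^\dagger K_rZ,
\end{equation}
where $Z$ consists of $r$ rows of an invertible matrix over $\mathcal P$, and $K_r$ is
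a Hermitian $r\times r$ matrix over $\mathcal P$ with nonzero determinant. The rows of
$Z$ are observables up to denominators that depend only on $\bk$. Their two-point
matrix is $K_r^{-1}$, and every observable is a combination of them over
$\mathcal P$. Duality then provides matrices $Y$ and $Y'$ over $\mathcal P$ such that
\begin{equation}
\label{YY}
K_r^{-1}-YK_H^{-1}Y^\dagger\qquad\text{and}\qquad K_H^{-1}-Y'K_r^{-1}Y'^\dagger
\end{equation}
have entries in $\mathcal P$.

Fix a real $\bk$ with $|\bk|>k_*$, away from the zeros of all the denominators and
of the leading coefficient of $\det K_r$. By Eq.~(\ref{YY}), $K_r^{-1}$ and
$K_H^{-1}$ have the same poles in $\omega$, and these are simple. At each pole their
residues satisfy $R_r=YR_HY^\dagger$ and $R_H=Y'R_rY'^\dagger$. The two residues
therefore have the same rank and the same sign. By Eq.~(\ref{poles}), the residues
of $K_r^{-1}$ at $\omega>0$ are positive semidefinite and their ranks add up to
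three. Those at $\omega<0$ are negative semidefinite, also with total rank three.

By Rellich's theorem \cite{kato}, a Hermitian matrix that depends analytically on one
real variable has analytic eigenvalues $\kappa_s$ and analytic orthonormal
eigenvectors $h_s$. So $K_r^{-1}=\sum_sh_sh_s^\dagger/\kappa_s$. Since the poles are
simple, the zeros of the $\kappa_s(\omega)$ are simple. The residue at a pole is
$\sum h_sh_s^\dagger/\kappa_s'$, summed over the eigenvalues that vanish there. Hence
the eigenvalues have altogether three zeros on $\omega>0$, each with
$\kappa_s'>0$. One eigenvalue cannot cross zero upward twice without crossing
downward in between. Three different eigenvalues are needed, and $r\geq3$.

If $r=3$, each eigenvalue crosses zero once downward at $\omega<0$ and once upward at
$\omega>0$. With Eq.~(\ref{window}) this gives
\begin{equation}
\label{sign}
K\leq0\quad\text{for }|\omega|\leq\tfrac12|\bk|,\qquad
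K\geq0\quad\text{for }|\omega|\geq2|\bk| .
\end{equation}
By continuity, these inequalities hold for all real $\bk$ with $|\bk|>k_*$.

\medskip
\noindent Case (ii) (field equations of second order in time)

Suppose that
\begin{equation}
K=\omega^2\sM(\bk)+\omega\Gamma(\bk)-\sU(\bk),
\end{equation}
with any number of spatial derivatives. We assume $r=3$ and derive a contradiction.
Using Eq.~(\ref{sign}) at $\omega\to\infty$, and averaging it over
$\omega=\pm|\bk|/2$, we obtain
\begin{equation}
\label{MU}
0\leq\bk^2\,\sM\leq4\,\sU\qquad\text{for }|\bk|>k_* .
\end{equation}

First we determine the gauge generators. Let $\sM\rho=0$ at such a $\bk$. Then
$\rho^\dagger K\rho$ is an affine function of $\omega$. It is nonnegative for large
$\omega$ of both signs and nonpositive at $\omega=0$, so it vanishes. Since $K\geq0$
for large $\omega$, we get $K\rho=0$ for large $\omega$, and hence for all $\omega$.
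Thus $\sM$ has rank at least three. Its rank is at most three, because its
$4\times4$ minors are the coefficients of $\omega^8$ in those of $K$. So $\sM$ and $K$
have the same kernel over the rational functions. In particular, for a row $x(\bk)$,
\begin{equation}
\label{xM}
x\sM=0\quad\Longrightarrow\quad xK=0 .
\end{equation}

Next we determine the observables. Let $\Lambda$ be the set of polynomial rows in
$\bk$ that annihilate the kernel of $\sM$. It contains the rows of $\sM$, $\Gamma$ and
$\sU$. The observables are the polynomials in $\omega$ with coefficients in $\Lambda$.
In a trivial observable $\zeta K$, Eq.~(\ref{xM}) lets us drop every coefficient $x$
of $\zeta$ with $x\sM=0$. A nonzero trivial observable therefore has degree at least
two in $\omega$, with leading coefficient $x\sM$ for a polynomial row $x$.

The polynomial $p=-\det K_H=\omega^6+\cdots$ annihilates $\mathcal O(K_H)$ by Cramer's
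rule, so it annihilates $\mathcal O(K)$. For $J\in\Lambda$, the observable $pJ$ is then
trivial and has leading coefficient $J$. Hence every element of $\Lambda$ has the form
$x\sM$. We can now lower the degree of any observable by subtracting terms
$\omega^qxK$. Each class has a unique representative of degree at most one, which we
write as
\begin{equation}
\label{Jxy}
J=x\sM+y(\omega\sM+\Gamma)
\end{equation}
with polynomial rows $x(\bk)$ and $y(\bk)$.

Let $\mathcal E(J)$ be the coefficient of $\omega^{-2}$ in the expansion of $G(J,J)$ at
large $\omega$. Polynomials do not contribute to it. It therefore depends only on the
class of $J$, and it is preserved by duality. Put $J_1=\omega x\sM+y\sU$, so that
$\omega J=J_1+yK$ and
\begin{equation}
\omega^2G(J,J)=G(J_1,J_1)+J_1y^\dagger+yJ_1^\dagger+yKy^\dagger .
\end{equation}
Modulo the common kernel, $K^{-1}=\omega^{-2}\sM^{-1}+O(\omega^{-3})$, which gives
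$G(J_1,J_1)=x\sM x^\dagger+O(\omega^{-1})$. The terms of order $\omega^0$ yield
\begin{equation}
\label{Exy}
\mathcal E(J)=x\sM x^\dagger+y\sU y^\dagger .
\end{equation}

We compare this with $\Lag_H$. There, each class is represented by a unique polynomial
row $s(\bk)$. From $K_H^{-1}=\Omega/\omega+\Omega\sH\Omega/\omega^2+\cdots$ we get
$\mathcal E(s)=z^\dagger\sH z$ with $z=\Omega s^\dagger$. Two properties follow, and by
duality they hold for $K$ too.
\begin{enumerate}
\item[(a)] The module is generated over $\mathbb C[\bk]$ by observables with
$\mathcal E=O(\bk^2)$. Indeed, the six constant unit rows are such generators.
\item[(b)] If $\mathcal E$ is bounded for $|\bk|>k_*$, the observable is trivial. Indeed,
by Eq.~(\ref{pos}) the polynomials $\bm A$, $\bk\times\bm A$, $\bm e$ and
$i\bk\cdot\bm e-\bm V\cdot\bm B$ are then bounded, hence constant. The first two force
$\bm A=0$, and the last two then force $\bm e=0$.
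\end{enumerate}

Suppose that the observable (\ref{Jxy}) has $\mathcal E(J)=O(\bk^2)$. By
Eqs.~(\ref{Exy}) and (\ref{MU}), $y\sM y^\dagger$ is bounded. This quantity is
$\mathcal E(y\sM)$, so $y\sM$ is trivial by (b). Having degree zero in $\omega$, it must
vanish. Then $y\Gamma=0$ by Eq.~(\ref{xM}), and $J=x\sM$ does not depend on $\omega$. By
(a), every class now has a representative independent of $\omega$. But for a nonzero
$J\in\Lambda$, the class of $\omega J$ has no such representative, because
representatives of degree at most one are unique. This contradiction shows that
$r\geq4$.

\medskip
\noindent Case (iii) (four fields with the Maxwell gauge transformation)

Suppose that $N=4$ and that $\delta a_\mu=\partial_\mu\lambda$ is a gauge symmetry. By
Case (i), $r=3$. Every gauge generator is then a rational multiple of the
four-momentum $k_\mu$, so the six rows $J_{\mu\nu}$ that represent
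$\partial_\mu a_\nu-\partial_\nu a_\mu$ are observables. The identity $Kk=0$ implies
$K(0)=0$. The polynomial $d=\det K_0$ annihilates $\mathcal O(K_0)$, and $d(0)\neq0$. By
duality, $d\,J_{\mu\nu}=\zeta_{\mu\nu}K$ for polynomial rows $\zeta_{\mu\nu}$. The terms
linear in $k$ give
\begin{equation}
d(0)\,J_{\mu\nu}=\zeta_{\mu\nu}(0)\,K^{(1)},
\end{equation}
where $K^{(1)}$ is the linear part of $K$. The six rows $J_{\mu\nu}$ are linearly
independent over $\mathbb C$, so they cannot all be constant combinations of the four
rows of $K^{(1)}$. This case is impossible.

\medskip
The bound of Case (i) is attained by Eqs.~(\ref{Ltilde}) and (\ref{three}). That of
Case (ii) is attained by the Stueckelberg Lagrangian and by $\Lag_0$. We can collect
the results as follows.

\begin{theorem}
\label{thm:min}
Consider local, translation invariant, quadratic Lagrangians for real commuting
fields that are dual to the massive CFJ model, with any $m>0$ and any $V_\mu$.
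\begin{enumerate}
\item[(i)] The least number of fields is three. For a gauge theory it is four.
\item[(ii)] If the field equations are at most of second order in time, the least
number is four. For a gauge theory it is five.
\item[(iii)] No such Lagrangian with four fields is invariant under
$\delta a_\mu=\partial_\mu\lambda$.
\end{enumerate}
\end{theorem}

\section{Conclusions and final remarks}

The GU formalism aims to find a gauge symmetry among the variables that a theory
already has. For the massive CFJ model, Ref.~\cite{alves} achieved this in phase
space. We have achieved it for the Lagrangian itself. The theory (\ref{Ltilde})
contains one vector field and is local and gauge invariant. Its invariant variables
have the solutions and the Dirac brackets of the original model. The equivalence
extends exactly to current couplings, and order by order to the non-Abelian model.

Theorem~\ref{thm:min} shows that no dual gauge theory has fewer fields. It also shows
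that two unusual features of Eq.~(\ref{Ltilde}) are forced. Any four-field gauge
formulation needs higher time derivatives, and its gauge transformation cannot be
Maxwell's. For $V_\mu=0$ the loss of manifest covariance is forced as well. A Lorentz
invariant kinetic operator for a vector field has the form
$f(\Box)g_{\mu\nu}+h(\Box)\partial_\mu\partial_\nu$. It has rank three only if it
annihilates $\partial^\nu$, which part (iii) excludes.

Two questions remain open. By Eq.~(\ref{sign}), the order in time of a four-field
gauge formulation is even, and hence at least four. Our example has order ten, and we
have not determined the smallest possible order. We also do not know whether the
non-Abelian series of Section IV can be replaced by a polynomial Lagrangian.

\end{document}
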